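\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Continuity of the Lyapunov exponent for the Anderson model on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Anderson model on a regular tree and prove that its Lyapunov exponent is jointly continuous in the energy and the disorder, as expected by Aizenman and Warzel. The single-site law is only assumed to have a fractional moment. If it is compactly supported or has a bounded density, we obtain H\"older continuity. In fact the Green function itself is continuous up to the real axis at every energy, so the delocalized phase is open. The same method shows that for any bounded invariant potential, the singular spectrum is carried by a set of Hausdorff dimension less than one.
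\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of results}
This note concerns the behavior of the Green function of a random Schr\"odinger operator on a tree as the spectral parameter reaches the real axis. General theory gives boundary values at almost every energy. We want to control them at every energy, including the mobility edges.

Let $\T$ be the $(K+1)$-regular tree, $K\ge 2$, with a distinguished vertex $o$. We consider
\[
(H\psi)(v)=\sum_{w\sim v}\psi(w)+V(v)\psi(v)\,,
\]
where the real random variables $V(v)$ are independent and identically distributed. Deleting an edge splits $\T$ into two rooted trees. Let $\Gamma(z)$ be the Green function of one of them at its root, where $z=E+i\eta$, $\eta>0$. The \emph{Lyapunov exponent} is
\[
L(z)=-\E\log|\Gamma(z)|\,.
\]
It is the rate at which the Green function decays along a fixed ray. When $V=\lambda W$, with the law of $W$ fixed, we denote it by $L_\lambda(z)$.

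Aizenman and Warzel \cite{AW1,AW2} discovered that, for a class of unbounded potentials, the inequality $L_\lambda(E+i0)<\log K$ produces absolutely continuous spectrum. They pointed out that $L_\lambda(E+i0)$ should be continuous in $(\lambda,E)$. This is seen by computation for the Cauchy law. For other laws they had to work with a weaker property, the continuity of averages over the energy.

Our main result, Theorem~\ref{thm:main}, settles this question. Assume that $\E|W|^s<\infty$ for some $s>0$. Then for \emph{every} $(\lambda,E)$, the limit $\Gamma_\lambda(E+i0)$ exists almost surely, and
\[
(\lambda,z)\longmapsto \log\Gamma_\lambda(z)\in L^1(\P)
\]
is continuous on $\R\times\{\Im z\ge0\}$. If $W$ is bounded, or if its distribution function is H\"older continuous, we get
\begin{equation}\label{eq:intro}
|L_\lambda(z)-L_{\tilde\lambda}(\tilde z)|\le \E\big|\log\Gamma_\lambda(z)-\log\Gamma_{\tilde\lambda}(\tilde z)\big|\le C\big(|z-\tilde z|+|\lambda-\tilde\lambda|\big)^c
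\end{equation}
on bounded sets. This applies for instance to Bernoulli, uniform and Gaussian potentials, for every $K\ge 2$ and every disorder, $\lambda=0$ included. We deduce in Corollary~\ref{cor:open} that the delocalized phase is an open subset of the $(\lambda,E)$ plane, and that $\Im\Gamma$ tends to zero in probability at its boundary.

In Section~\ref{sec:inv} we drop independence, and only assume that $V$ is bounded and that its law is invariant under the automorphisms of $\T$. Continuity of $\Gamma$ can then fail, but our main estimate survives after integration over $E$. Theorem~\ref{thm:dim} uses this to show that the singular part of the spectral measures is carried by a set of Hausdorff dimension at most $1-c$, where $c>0$ depends only on $K$ and $\|V\|_\infty$.

\subsection{Background and method}
On $\mathbb{Z}$, H\"older continuity of the Lyapunov exponent goes back to Le Page \cite{LP}, and comes from the theory of products of random matrices. On a tree the recursion for $\Gamma$ is nonlinear, and its solution changes nature at the mobility edge.

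For small $\lambda$ and $|E|<2\sqrt K$, Klein \cite{Klein} proved that the first two moments of the Green function are jointly continuous up to the real axis. Other approaches to this regime are found in \cite{ASW,FHS,JLW}. The closest result to ours is due to Drogin and Smart \cite{DS}. They prove continuity of the Lyapunov exponent as the disorder vanishes, for sufficiently regular densities. For large $K$, again with regular densities, Aggarwal and Lopatto \cite{AL} establish the existence of mobility edges. For general invariant potentials, Bordenave \cite{Bor} obtains a logarithmic modulus of continuity for the density of states. We know of no published continuity result for $L$ at arbitrary disorder and energy, outside exactly solvable cases.

We improve on the trivial bound $\eta|\Gamma'/\Gamma|\le1$, where the prime denotes $\partial_z$. The quantity $D=\eta\Gamma'/\Im\Gamma$ lies in the unit disc. Its value at a vertex is an average of its values at the children, rotated by the angle $2\arg\Gamma$. Conservation of the current shows that this averaging loses very little (Lemma~\ref{lem:dir}). By independence, $D$ is then nearly deterministic when $\Im\Gamma$ is not small. A constant which is unchanged by a nontrivial rotation must vanish.

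The weights in Lemma~\ref{lem:dir} are those of the non-backtracking Markov chain used by Anantharaman and Sabri in \cite{AS2}. The idea of bounding fluctuations by the defect in a convexity inequality appears in \cite{ASW}. To treat singular laws and small $\lambda$ we also need a tail estimate, proved in Section~\ref{sec:tails}. It is a quantitative form of the counting argument behind Salez's formula for the atoms of unimodular trees \cite{Salez}.

\medskip
{\bf Open questions.} Our exponent $c$ in \eqref{eq:intro} is small. It cannot exceed $1/2$, because $L_0$ has a square root singularity at $2\sqrt K$, and we do not know its best value. For laws with only a fractional moment, our modulus of continuity is weaker than any power, and we do not know whether this is necessary.

\section{Identities for the Green function}

We write $G(x,x')=\langle\delta_x,(H-z)^{-1}\delta_{x'}\rangle$ and $G_v=G(v,v)$. If $u\sim v$, let $\T_{v|u}$ be the component of $v$ once the edge $\{u,v\}$ is deleted. Let $G_{v|u}(\cdot,\cdot)$ be the Green function of the restriction of $H$ to $\T_{v|u}$, extended by zero. We put
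\[
\Gamma_{v|u}=G_{v|u}(v,v)\,,\qquad y_{v|u}=\Im\Gamma_{v|u}\,,\qquad \theta_{v|u}=\arg\Gamma_{v|u}\in(0,\pi)\,.
\]
The subscripts are omitted when only the law matters. The logarithm is the principal one.

All these Green functions are symmetric, and the resolvent identity gives the following standard formulas; see \cite{Klein} or \cite[Section 2]{AS1}. First,
\begin{equation}\label{eq:rec}
\frac1{G_v}=V(v)-z-\sum_{w\sim v}\Gamma_{w|v}\,,\qquad \frac1{\Gamma_{v|u}}=V(v)-z-\sum_{w\sim v,\,w\ne u}\Gamma_{w|v}\,.
\end{equation}
Next, for $x\in\T$ and $x'\in\T_{v|u}$,
\begin{equation}\label{eq:cut}
G(x,x')=G_{v|u}(x,x')-G(x,u)\,G_{v|u}(v,x')\,.
\end{equation}
If $j$ lies on the path joining two vertices $x$ and $x'$, then
\begin{equation}\label{eq:mult}
G(x,x')\,G_j=G(x,j)\,G(j,x')\,.
\end{equation}
With $\chi_{uv}=\Gamma_{u|v}\Gamma_{v|u}$, it follows that
\begin{equation}\label{eq:edge}
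G_v=\frac{\Gamma_{v|u}}{1-\chi_{uv}}\,,\qquad G(u,v)=\frac{-\chi_{uv}}{1-\chi_{uv}}\,,\qquad y_{v|u}=|\Gamma_{v|u}|^2\Big(\eta+\sum_{w\sim v,\,w\neq u}y_{w|v}\Big)\,.
\end{equation}
Finally, the Borel transform $g$ of a probability measure satisfies $|g|\le1/\eta$ and $\eta|g'|\le\Im g$.

We introduce the vectors $\Psi_v=\sqrt\eta\,G(v,\cdot)$ and $\Phi_{v|u}=\sqrt\eta\,G_{v|u}(v,\cdot)$ of $\ell^2(\T)$. They satisfy $\|\Psi_v\|^2=\Im G_v$ and $\|\Phi_{v|u}\|^2=y_{v|u}$.

\begin{lem}\label{lem:id}
For $u\sim v$, we have
\begin{equation}\label{eq:psi}
\Psi_v=\Phi_{v|u}-\Gamma_{v|u}\Psi_u\qquad\text{and}\qquad\sum_{w\sim u}\Psi_w=(z-V(u))\Psi_u+\sqrt\eta\,\delta_u\,.
\end{equation}
The Gram determinant of $\Psi_u$ and $\Psi_v$ is
\begin{equation}\label{eq:tau}
\tau_{uv}:=\frac{y_{u|v}\,y_{v|u}}{|1-\chi_{uv}|^2}=|G_v|^2\,y_{u|v}\Big(\eta+\sum_{w\sim v,\,w\ne u}y_{w|v}\Big)\le\frac14\,.
\end{equation}
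\end{lem}
\begin{proof}
The first relation in \eqref{eq:psi} is \eqref{eq:cut} with $x'=v$, and the second one expresses $(H-z)G=1$. The Gram matrix is the imaginary part of the restriction of $G$ to $\{u,v\}$. By \eqref{eq:edge}, this restriction is the inverse of the matrix $N$ with diagonal entries $1/\Gamma_{u|v}$, $1/\Gamma_{v|u}$ and off-diagonal entries $1$. So the Gram determinant is $|\det N|^{-2}\det\Im N=\tau_{uv}$. The second expression for $\tau_{uv}$ follows from \eqref{eq:edge}. For the upper bound, write
\[
|1-\chi_{uv}|=|\Gamma_{u|v}|\,\big|\Gamma_{u|v}^{-1}-\Gamma_{v|u}\big|\ge\frac{y_{u|v}}{|\Gamma_{u|v}|}+|\Gamma_{u|v}|\,y_{v|u}\ge2\sqrt{y_{u|v}\,y_{v|u}}\,.\qedhere
\]
\end{proof}

Now let $D_{v|u}=\eta\Gamma'_{v|u}/y_{v|u}$, so that $|D_{v|u}|\le1$. Differentiating \eqref{eq:rec} and using \eqref{eq:edge}, we find
\begin{equation}\label{eq:D}
D_{v|u}=e^{2i\theta_{v|u}}\,\frac{\eta+\sum_{w\ne u}y_{w|v}D_{w|v}}{\eta+\sum_{w\ne u}y_{w|v}}\,,\qquad\qquad \frac{\eta\Gamma'}{\Gamma}=\frac{1-e^{-2i\theta}}{2i}\,D\,,
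\end{equation}
where $w$ runs over the neighbors of $v$.

We say that $V$ is \emph{invariant} if its law is preserved by all automorphisms of $\T$. The mass transport principle then holds (see \cite{AldL}): if mass is sent between vertices, or between oriented edges, by an equivariant rule, the expected amounts sent and received at a given place are equal.

\begin{lem}\label{lem:dir}
Let $V$ be invariant, and let $u_1,u_2,u_3$ be distinct neighbors of $o$. Then
\[
\E\Big[\,|G_o|^3\,y_{u_1|o}\,y_{u_2|o}\,y_{u_3|o}\,\big|D_{u_1|o}-D_{u_2|o}\big|^2\Big]\le\eta\,\E\Im G_o\,.
\]
\end{lem}
\begin{proof}
List the neighbors as $u_1,\dots,u_{K+1}$, and put $y_i=y_{u_i|o}$, $D_i=D_{u_i|o}$, $\tau_i=\tau_{ou_i}$. Add an index $0$, with $y_0=\eta$ and $D_0=1$. Let $Y_i=\sum_{j\ne i}y_j$, so that $\tau_i=|G_o|^2y_iY_i$ for $i\ge1$. By \eqref{eq:D} and the usual formula for a variance,
\[
\tau_i|D_{o|u_i}|^2=|G_o|^2\sum_{j\ne i}y_iy_j|D_j|^2-\mathcal{E}_i\,,\qquad \mathcal{E}_i=|G_o|^2\frac{y_i}{Y_i}\sum_{\substack{j<k\\ j,k\ne i}}y_jy_k|D_j-D_k|^2\,.
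\]
Sum over $i\ge1$. The terms with $j=0$ contribute at most $\eta\Im G_o$, so
\[
\sum_{i\ge1}\mathcal{E}_i\le\eta\Im G_o+\sum_{i\ge1}\tau_i\big(|D_{u_i|o}|^2-|D_{o|u_i}|^2\big)\,.
\]
Each term of the last sum is bounded and changes sign when $o$ and $u_i$ are exchanged. Hence it has mean zero. We conclude by keeping one term of $\mathcal{E}_3$ and using $Y_3\le1/|G_o|$.
\end{proof}

\section{Large values of the imaginary part}\label{sec:tails}

In this section and the next, the $V(v)$ are i.i.d. Fix $s\in(0,1]$ and $A\ge1$. Let $\mathcal{P}$ be the set of laws with $\E|V|^s\le A$. Let $\mathcal{P}_*$ be the set of those which also satisfy
\begin{equation}\label{eq:star}
\min\Big\{\P(|V|>A)\,,\ \sup_{E\in\R}\P(|V-E|\le\varepsilon)\Big\}\le A\varepsilon^s\qquad\text{for all }\varepsilon>0\,.
\end{equation}
Laws supported in $[-A,A]$ belong to $\mathcal{P}_*$. To treat both classes together, we set
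\[
a=\tfrac12\ \text{ for }\mathcal{P}\,,\qquad a=1\ \text{ for }\mathcal{P}_*\,.
\]
We assume $|E|\le A$ and $0<\eta\le1$. The positive constants $c,C$ depend only on $K,s,A$, and may change from line to line.

\begin{lem}\label{lem:lin}
Let $f_1,\dots,f_n\in\ell^2(\T)$ be unit vectors, all within distance $\alpha\le1$ of a subspace of dimension $k$. If $B_1,\dots,B_n\subset\T$ are disjoint and non-empty, then
\[
\frac1n\sum_{i=1}^n\big(1-\|\one_{B_i}f_i\|^2\big)\ge\frac{n-k}{n}-3\alpha\,.
\]
\end{lem}
\begin{proof}
Let $\Pi$ be the projection onto the subspace. Choose unit vectors $e_i$ supported in $B_i$ with $|\langle e_i,f_i\rangle|=\|\one_{B_i}f_i\|$. Then $\|\one_{B_i}f_i\|^2\le(\|\Pi e_i\|+\alpha)^2\le\|\Pi e_i\|^2+3\alpha$. The $e_i$ are orthonormal, so $\sum_i\|\Pi e_i\|^2\le k$.
\end{proof}

\begin{prp}\label{prp:tail}
For all $T\ge1$,
\[
\P(\Im G_o\ge T)+\P(\Im\Gamma\ge T)\le Ce^{-c(\log T)^a}\,.
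\]
\end{prp}
\begin{proof}
Denote the two probabilities by $r(T)$ and $p(T)$, and let $F=r+p^2$. Let $\alpha>0$ be a small number, chosen below in terms of $K$. Given $M\ge1$, put $\varepsilon=\alpha/(M+A+K+3)$. We will find $\vartheta=\vartheta(K)<1$ such that
\begin{equation}\label{eq:F}
F(2T)\le\vartheta F(\varepsilon^2T)+\P(|V|>M)\qquad\text{for }T\ge\varepsilon^{-2}\,.
\end{equation}

\emph{Step 1: a mass transport.} Call $v$ \emph{high} if $\|\Psi_v\|^2\ge T$, and \emph{low} if $\|\Psi_v\|^2<\varepsilon^2T$. Call $u$ \emph{clean} if $|V(u)|\le M$, and if $u$ and each of its neighbors is either high or low. The probability $\beta$ that some neighbor of $o$ is not clean satisfies
\begin{equation}\label{eq:beta}
\beta\le(K+2)^2\big[r(\varepsilon^2T)-r(T)+\P(|V|>M)\big]\,.
\end{equation}

For $v\sim u$, let $m(v,u)$ be the fraction of $\|\Psi_v\|^2$ carried by $\T_{u|v}$. Then $\sum_{u\sim v}m(v,u)\le1$. We divide the oriented edges $(v,u)$ with $v$ high into groups. If $u$ is high, the group of $(v,u)$ is $\{(v,u),(u,v)\}$. Otherwise it is $\{(w,u):w\in I_u\}$, where $I_u$ is the set of high neighbors of $u$. Let $\bar m(v,u)$ be the average of $m$ over the group. By mass transport,
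\begin{equation}\label{eq:mt}
\E\Big[\one_{\{o\text{ high}\}}\sum_{u\sim o}\bar m(o,u)\Big]=\E\Big[\one_{\{o\text{ high}\}}\sum_{u\sim o}m(o,u)\Big]\le r(T)\,.
\end{equation}

Suppose $v$ is high and $u\sim v$ is clean. We apply Lemma~\ref{lem:lin} to the vectors $\Psi_w/\|\Psi_w\|$ and the disjoint sets $\T_{w|w'}$, where $(w,w')$ runs over the group of $(v,u)$. Note that $\sqrt\eta\le\varepsilon\sqrt T$.
\begin{enumerate}[\rm (a)]
\item If $u$ is high, then by \eqref{eq:tau} the sine of the angle between $\Psi_u$ and $\Psi_v$ is at most $1/(2T)\le\alpha$. Hence $\bar m(v,u)\ge\frac12-3\alpha$.
\item If $u$ is low, the second relation in \eqref{eq:psi} gives $\|\sum_{w\in I_u}\Psi_w\|\le\alpha\sqrt T$. So $|I_u|\ge2$, and we may take $k\le|I_u|-1$. Hence $\bar m(v,u)\ge\frac1{|I_u|}-3\alpha$.
\item Suppose $u$ is low and, in addition, $y_{w|u}<\varepsilon^2T$ for all neighbors $w\ne v$ of $u$. By the first relation in \eqref{eq:psi}, these $\Psi_w$ are within $\varepsilon\sqrt T$ of the line $\C\Psi_u$. By the second, $\Psi_v$ is within $\alpha\sqrt T$ of that line. We may take $k=1$, so $\bar m(v,u)\ge\frac12-3\alpha$.
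\end{enumerate}

Call a high vertex $v$ \emph{rigid} if all vertices at distance two from $v$ are high, and if every $u\sim v$ is low and has a neighbor $w\ne v$ with $y_{w|u}\ge\varepsilon^2T$. Let $q$ be the probability that $o$ is high but not rigid.

Assume $o$ is high and all its neighbors are clean. By (a) and (b), every $u\sim o$ has $\bar m(o,u)\ge\frac1{K+1}-3\alpha$. If $o$ is not rigid, (a)--(c) provide some $u$ with $\bar m(o,u)\ge\frac1K-3\alpha$. So \eqref{eq:mt} gives
\[
r(T)\ge\big(1-3(K+1)\alpha\big)\big(r(T)-\beta\big)+\frac{q-\beta}{K(K+1)}\,,
\]
and therefore
\begin{equation}\label{eq:qup}
\frac{q}{K(K+1)}\le3(K+1)\alpha\,r(T)+2\beta\,.
\end{equation}

\emph{Step 2: independence.} Let $p_1=p(\varepsilon^2T)$ and $p_2=p(2T)$. If $v$ and $w$ are distinct neighbors of $u$, then \eqref{eq:psi} gives
\[
\Gamma_{w|u}\Psi_v-\Gamma_{v|u}\Psi_w=\Gamma_{w|u}\Phi_{v|u}-\Gamma_{v|u}\Phi_{w|u}\,.
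\]
The two vectors on the right are orthogonal, so the Cauchy--Schwarz inequality yields $\|\Psi_v\|^2+\|\Psi_w\|^2\ge\min(y_{v|u},y_{w|u})$. If this minimum is at least $2T$, then $v$ or $w$ is high. Thus
\begin{equation}\label{eq:pr}
p_2^2\le2r(T)\,.
\end{equation}

Now take an edge $\{u,\tilde u\}$, and two further neighbors of each endpoint. By the same argument, with probability at least $p_2^4$ these four vertices include a high $v\sim u$ and a high $\tilde v\sim\tilde u$. If $v$ is rigid then $\tilde u$ is high, and if $\tilde v$ is rigid then $\tilde u$ is low. So they are not both rigid, and $q\ge p_2^4/4$.

On the other hand, the last condition in the definition of rigidity concerns a different branch for each $u\sim o$. Using three branches, we get
\[
r(T)-q\le(Kp_1)^3\le K^3p_2^3+2K^3(p_1^2-p_2^2)\,.
\]
If $p_2\le1/(4K^3)$, then $K^3p_2^3\le r(T)/2$ by \eqref{eq:pr}. If not, $q\ge c_K:=(4K^3)^{-4}/4$. In both cases,
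\begin{equation}\label{eq:qlow}
q\ge c_K\,r(T)-2K^3(p_1^2-p_2^2)\,.
\end{equation}

\emph{Step 3: conclusion.} Take $\alpha=c_K/(6K(K+1)^2)$. We have $F(2T)\le3r(T)$ by \eqref{eq:pr}. Combining \eqref{eq:beta}, \eqref{eq:qup} and \eqref{eq:qlow}, we obtain
\[
F(2T)\le C_K\big[F(\varepsilon^2T)-F(2T)+\P(|V|>M)\big]\,,
\]
which implies \eqref{eq:F}. Iterating \eqref{eq:F} along the powers of $2\varepsilon^{-2}$ gives, for $T\ge1$,
\[
F(T)\le CT^{-c/\log(1+M)}+C\,\P(|V|>M)\,.
\]
For the class $\mathcal{P}$, we choose $M=e^{\sqrt{\log T}}$ and use Markov's inequality. For $\mathcal{P}_*$, we choose $M=A$. Conditioning on the sums in \eqref{eq:rec} also gives $F(T)\le2\sup_E\P(|V-E|\le1/T)$. The smaller of the two bounds is at most $CT^{-c}$, by \eqref{eq:star}. Since $r+p\le F+\sqrt F$, the proposition follows.
\end{proof}

\section{Boundary values}

We first estimate the logarithmic derivative.

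\begin{prp}\label{prp:der}
We have
\[
\E\,\Big|\frac{\Gamma'(z)}{\Gamma(z)}\Big|\le\frac C\eta\,\exp\Big(-c\big(\log\tfrac1\eta\big)^{a^2}\Big)\,.
\]
\end{prp}
\begin{proof}
Let $\ell=\log(1/\eta)$ and $\rho=\eta\,\E\Im G_o$. Since $\eta\Im G_o\le1$, Proposition~\ref{prp:tail} gives
\begin{equation}\label{eq:rho}
\rho\le\sqrt\eta+\P(\Im G_o\ge\eta^{-1/2})\le Ce^{-c\ell^a}\,.
\end{equation}
Let $Q_T=\{\zeta\in\C:\Im\zeta\ge1/T,\ |\zeta|\le T\}$. Take $T$ large enough that $T\ge(K+2)^2$, $T\ge A+1$ and $\P(|V|\le T)\ge1/2$. We claim that
\begin{equation}\label{eq:claim}
\E\big[\,|D|\,;\,\Gamma\in Q_T\big]\le T^{-1}+CT^{15+2K}(\sqrt\rho+\eta)\,.
\end{equation}
As $|D|\le1$, we may assume $\P(\Gamma\in Q_T)\ge1/T$. Put
\[
\mu=\E\big[D\,\big|\,\Gamma\in Q_{T^4}\big]\,,\qquad\sigma^2=\E\big[\,|D-\mu|^2\,;\,\Gamma\in Q_{T^4}\big]\,.
\]

Restrict the expectation in Lemma~\ref{lem:dir} to the event that $|V(o)|\le T$ and $\Gamma_{u|o}\in Q_{T^4}$ for all $u\sim o$. There $|G_o|\ge cT^{-4}$, so the weight in that lemma is at least $cT^{-24}$. The $K+1$ branches and $V(o)$ are independent, so we get $cT^{-24}\,\P(\Gamma\in Q_{T^4})^K\sigma^2\le\rho$. Hence
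\begin{equation}\label{eq:sigma}
\sigma^2\le CT^{24+K}\rho\,.
\end{equation}

Next, fix $u\sim o$ and write $\Gamma,D,\theta$ for the quantities indexed by $o|u$. Write $\Gamma_i,D_i$ for those indexed by $w|o$, where $w$ runs over the $K$ other neighbors of $o$. Consider the event that $|V(o)|\le T$ and all $\Gamma_i\in Q_T$. Its probability is at least $T^{-K}/2$. On this event, \eqref{eq:rec} gives $\Im(-1/\Gamma)\ge1/T$ and $|1/\Gamma|\le(K+2)T$. It follows that
\[
\Gamma\in Q_{T^4}\qquad\text{and}\qquad\sin\theta\ge T^{-3}\,.
\]
Moreover, by \eqref{eq:D}, we have $|D-e^{2i\theta}\mu|\le\sum_i|D_i-\mu|+2\eta T$. So on this event,
\[
2T^{-3}|\mu|\le|\mu-e^{2i\theta}\mu|\le|D-\mu|+\sum_i|D_i-\mu|+2\eta T\,.
\]
Integrating over the event, we find $T^{-K-3}|\mu|\le(K+1)\sigma+2\eta T$. The left side of \eqref{eq:claim} is at most $\sigma+|\mu|$, so \eqref{eq:claim} follows from \eqref{eq:sigma}.

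We now take $T=t^3$. Note that $\Im\Gamma\cdot\Im(-1/\Gamma)=\sin^2\theta$. So if $\Im\Gamma\le t$, $\Im(-1/\Gamma)\le t$ and $\sin\theta\ge1/t$, then $\Gamma\in Q_T$. Since $\Im(-1/\Gamma)=\eta+\sum_i\Im\Gamma_i$, Proposition~\ref{prp:tail} bounds the probability that one of the first two conditions fails. As $|\eta\Gamma'/\Gamma|=|D|\sin\theta$, we conclude that
\[
\E\,|\eta\Gamma'/\Gamma|\le Ce^{-c(\log t)^a}+2t^{-1}+Ct^{45+6K}(\sqrt\rho+\eta)\,.
\]
For large $\ell$, choose $\log t=c_0\ell^a$ with $c_0$ small, and use \eqref{eq:rho}. For bounded $\ell$ the trivial estimate is enough.
\end{proof}

We now have what is needed for the main theorem. It compares two potentials $V,\widetilde V$ defined on the same probability space, with Green functions $\Gamma,\widetilde\Gamma$ on the same rooted tree.

\begin{thm}[Continuity up to the real axis]\label{thm:main}
Suppose the pairs $(V(v),\widetilde V(v))$ are i.i.d., with both marginals in $\mathcal{P}$, or both in $\mathcal{P}_*$.
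\begin{enumerate}[\rm (i)]
\item For every $E\in[-A,A]$, the limit $\Gamma(E):=\lim_{\eta\downarrow0}\Gamma(E+i\eta)$ almost surely exists in $\C\setminus\{0\}$.
\item Let $z,\tilde z\in[-A,A]+i[0,1]$, and suppose $|z-\tilde z|+\E\min(1,|V(o)-\widetilde V(o)|)\le\Delta$, where $0<\Delta\le\frac12$. Then
\[
\E\,\big|\log\Gamma(z)-\log\widetilde\Gamma(\tilde z)\big|\le
\begin{cases}C\exp\big(-c(\log\frac1\Delta)^{1/4}\big)&\text{for }\mathcal{P},\\[2pt] C\Delta^c&\text{for }\mathcal{P}_*.\end{cases}
\]
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Proposition~\ref{prp:der}, for $h\le1$ we have
\begin{equation}\label{eq:vert}
\E\int_0^h\Big|\frac{\Gamma'}{\Gamma}(E+i\eta)\Big|\,\dd\eta\le C\exp\Big(-c\big(\log\tfrac1h\big)^{a^2}\Big)\,.
\end{equation}
So $\log\Gamma(E+i\eta)$ converges almost surely and in $L^1$.

(ii) If $h\le\Im z\le2$ with $h\le 1$, then $|\Gamma|\le1/h$, and \eqref{eq:rec} gives
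\begin{equation}\label{eq:apriori}
|\Gamma_{v|u}|^{-1},\ |G_v|^{-1}\le|V(v)|+C/h\,.
\end{equation}
Taking $h=1$ here and in \eqref{eq:vert}, we see that $\E|\log\Gamma(z)|\le C$ on the whole rectangle. So we may assume that $\Delta$ is small.

Let $h=\Delta^{1/40}$. Replacing $z$ by $z+ih$ changes $\log\Gamma$, in $L^1$, by no more than the announced bound. Indeed, if $\Im z\le\sqrt h$ we use \eqref{eq:vert} on $[0,2\sqrt h]$, and otherwise the bound $|\Gamma'/\Gamma|\le1/\eta$ gives a change of at most $\sqrt h$. The same holds for $\widetilde\Gamma$. It remains to compare the resolvent $G$ of $V$ at $z+ih$ with the resolvent $\widetilde G$ of $\widetilde V$ at $\tilde z+ih$.

Let $S=\{x:|V(x)-\widetilde V(x)|>\sqrt\Delta\}$, so that $\P(o\in S)\le\sqrt\Delta$. Let $G^\circ$ be the resolvent at $\tilde z+ih$ for the potential equal to $V$ on $S$ and to $\widetilde V$ elsewhere. Then $\|G-G^\circ\|\le2\sqrt\Delta/h^2$.

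Put $X=G^\circ-\widetilde G$. The vector $X\delta_o$ solves the homogeneous equation outside $S$. Inverting the operator restricted to the complement of $S$, we get $\|X\delta_o\|\le Ch^{-1}\|\one_SX\delta_o\|$. By mass transport,
\[
\E\,\|\one_SX\delta_o\|^2=\E\Big[\one_{\{o\in S\}}\sum_x|X(o,x)|^2\Big]\le4h^{-2}\sqrt\Delta\,.
\]
Hence $\E\|(G-\widetilde G)\delta_o\|^2\le Ch^{-4}\sqrt\Delta=Ch^{16}$.

Fix $v\sim o$. Outside an event of probability at most $Ch^s$, we have $\|(G-\widetilde G)\delta_o\|\le h^6$, and both potentials are bounded by $1/h$ at $o$ and $v$. Since $\Gamma_{v|o}=-G(o,v)/G_o$, \eqref{eq:apriori} then gives $|\Gamma_{v|o}-\widetilde\Gamma_{v|o}|\le Ch^4$, and so $|\log\Gamma_{v|o}-\log\widetilde\Gamma_{v|o}|\le Ch^3$. By \eqref{eq:apriori} again, both logarithms have $L^2$ norm at most $C\log(1/h)$. So the exceptional event contributes at most $Ch^{s/2}\log(1/h)$. This proves (ii).
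\end{proof}

\begin{cor}\label{cor:open}
Let $V=\lambda W$, where the $W(v)$ are i.i.d. and $\E|W|^s<\infty$ for some $s>0$.
\begin{enumerate}[\rm (i)]
\item $L_\lambda(z)$ extends continuously to $\R\times\{\Im z\ge0\}$. If $W$ is bounded, or has a H\"older continuous distribution function, then \eqref{eq:intro} holds on bounded sets.
\item The set $\mathcal{D}=\{(\lambda,E):\Im\Gamma_\lambda(E)>0\text{ a.s.}\}$ is open, and $\Im\Gamma_\lambda(E)=0$ a.s. outside $\mathcal{D}$. For each $\lambda$, the absolutely continuous spectrum of $H$ is almost surely the closure of the open set $\mathcal{D}_\lambda=\{E:(\lambda,E)\in\mathcal{D}\}$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) We may assume $s\le1$. For bounded $\lambda$, the laws of $\lambda W$ lie in a single class $\mathcal{P}$, and $\E\min(1,|\lambda W-\tilde\lambda W|)\le|\lambda-\tilde\lambda|^s\,\E|W|^s$. So Theorem~\ref{thm:main} applies. If $W$ is bounded, these laws lie in a single class $\mathcal{P}_*$.

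If the distribution function is H\"older continuous, decrease $s$ so that it is also a H\"older exponent. For $\lambda\ne0$, the two terms in \eqref{eq:star} are then at most $C|\lambda|^s$ and $C(\varepsilon/|\lambda|)^s$. Their minimum is at most $C\varepsilon^{s/2}$, so the laws again lie in a single class $\mathcal{P}_*$.

(ii) Letting $\eta\downarrow0$ in \eqref{eq:edge} gives $\Im\Gamma=|\Gamma|^2\sum_{i=1}^K\Im\Gamma_i$, with $\Gamma\ne0$. Hence $\P(\Im\Gamma=0)$ equals its own $K$-th power, and is $0$ or $1$. Thus $\mathcal{D}$ is the set where the continuous function $\E\sin(\Im\log\Gamma_\lambda(E))$ is positive.

By \eqref{eq:rec} and Fubini's theorem, almost surely, for every $v$ and almost every $E$, we have $\Im G_v(E+i0)>0$ exactly when $E\in\mathcal{D}_\lambda$. This proves the last claim, since $\pi^{-1}\Im G_v(E+i0)$ is the density of the absolutely continuous part of the spectral measure at $v$.
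\end{proof}

\begin{rem}\label{rem:bip}
Invariance alone does not imply Theorem~\ref{thm:main}. Let $V=1$ on one class of the bipartition of $\T$, chosen at random, and $V=-1$ on the other. By \eqref{eq:rec}, the two values $\Gamma_\pm$ of the Green function satisfy $(1-z)\Gamma_+=1+K\Gamma_+\Gamma_-=-(1+z)\Gamma_-$. So $\Gamma_+/\Gamma_-$ diverges as $z\to1$.
\end{rem}

\section{Invariant potentials}\label{sec:inv}

We now assume only that $V$ is invariant and $|V|\le A$. Constants depend on $K$ and $A$. Let $J=[-A-K-2,A+K+2]$, which contains the spectrum in its interior. We fix $0<\eta\le1$, and denote by $\widehat\P$ the product of $\P$ with the Lebesgue measure in $E\in J$.

Call $v$ \emph{$T$-tame} if $|V(v)-E|\ge1/T$, and if $|G_v|$, $|\Gamma_{v|w}|$ and $|\Gamma_{w|v}|$ lie in $[1/T,T]$ for all $w\sim v$. The Borel transform $g$ of a probability measure satisfies the weak $L^1$ bound $|\{E:|g(E+i\eta)|>T\}|\le C/T$; see \cite[Chapter 8]{AWb}. Together with \eqref{eq:rec}, this gives
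\begin{equation}\label{eq:tame}
\widehat\P(v\text{ is not $T$-tame})\le C/T\,.
\end{equation}
The next lemma takes the place of independence.

\begin{lem}\label{lem:ratio}
For $u\sim v$ and $\Lambda\ge1$, we have $\widehat\P(y_{u|v}>\Lambda y_{v|u})\le C\Lambda^{-c}$.
\end{lem}
\begin{proof}
Let $B=2A+2K+3$. It is enough to consider $\Lambda=B^{8n}T^{14}$, where $T=(2K^2)^n$ and $n\ge1$. Call $(u,v)$ a \emph{source} if $y_{u|v}>\Lambda y_{v|u}$ and all vertices within distance $2n+1$ of $u$ are $T$-tame. By \eqref{eq:tame}, the tameness condition fails on a set of measure at most $C2^{-n}$. We will show that the event that $(u,v)$ is a source has measure at most $|J|2^{-n}$.

The function $f=G(u,\cdot)$ solves $(H-z)f=0$ on $\T_{v|u}$. For an edge $e=(x,x')$ pointing away from $u$, with $x'\in\T_{v|u}$, let $N(e)=\max(|f(x)|,|f(x')|)$. The equation at $x'$ shows that some child $e'=(x',x'')$ of $e$ has $N(e')\ge N(e)/B$. If $N(e')=|f(x')|$, this inequality holds for all children of $e$. If $N(e')=|f(x'')|$, it holds for all children of $e'$. In both cases, at least two grandchildren of $e$ are reached by two steps, each of which divides $N$ by at most $B$.

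Starting from a source $(u,v)$, we thus obtain $2^n$ paths of $2n+1$ edges, with distinct last edges, along which $N\ge B^{-2n}|G_u|$. Since $f(x')=-\Gamma_{x'|x}f(x)$, tameness gives
\begin{equation}\label{eq:path}
|G(u,x)|\ge B^{-2n}T^{-2}\qquad\text{for every vertex $x$ of these paths.}
\end{equation}

Suppose that paths from two different sources $(u_1,v_1)$ and $(u_2,v_2)$ have the same last edge. They have equal length, so they first meet at a vertex $j\notin\{u_1,u_2\}$, and the path from $u_1$ to $u_2$ passes through $v_1$, $j$ and $v_2$. By \eqref{eq:mult} and \eqref{eq:path}, we have $|G(u_1,u_2)|\ge B^{-4n}T^{-5}$, and so $|G(u_1,v_2)|\ge B^{-4n}T^{-6}$. As $\T_{u_2|v_2}\subset\T_{v_1|u_1}$, formula \eqref{eq:cut} yields
\[
|G(u_1,v_2)|^2\,y_{u_2|v_2}=\|\one_{\T_{u_2|v_2}}\Psi_{u_1}\|^2\le\|\one_{\T_{v_1|u_1}}\Psi_{u_1}\|^2=|G_{u_1}|^2\,y_{v_1|u_1}\,.
\]
Hence $y_{u_2|v_2}\le\Lambda y_{v_1|u_1}<y_{u_1|v_1}$. Exchanging the two sources gives a contradiction.

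Let each source send unit mass to the last edge of each of its $2^n$ paths. No oriented edge receives more than one unit, so mass transport gives the required bound.
\end{proof}

\begin{thm}[Dimension of the singular spectrum]\label{thm:dim}
There is $b=b(K,A)>0$ such that, for every invariant potential with $|V|\le A$,
\begin{equation}\label{eq:avg}
\E\int_J\Big|\frac{G_o'}{G_o}(E+i\eta)\Big|\,\dd E\le C\eta^{2b-1}\,,\qquad0<\eta\le1\,.
\end{equation}
Almost surely, the singular parts of all spectral measures of $H$ are carried by a set of Hausdorff dimension at most $1-b$.
\end{thm}
\begin{proof}
Let $t=\eta^{-1/50}$. By \eqref{eq:tame} and Lemma~\ref{lem:ratio}, the following holds outside a set of $\widehat\P$-measure $Ct^{-c}$: the vertex $o$ and its neighbors are $t$-tame, and $t^{-1}\le y_{u|v}/y_{v|u}\le t$ on every edge that touches one of them. As $\eta|G_o'/G_o|\le1$ everywhere, it suffices to prove $\eta|G_o'/G_o|\le Ct^{-2}$ on this event, outside a further set of measure $Ct^{-9}$.

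If $y_{u|o}\le t^{-3}$ for all $u\sim o$, then
\[
\eta|G_o'/G_o|\le\frac{\Im G_o}{|G_o|}=|G_o|\Big(\eta+\sum_{u\sim o}y_{u|o}\Big)\le Ct^{-2}\,.
\]

Suppose instead that $y_{u|o}>t^{-3}$ for some $u$. Let $v$ be $o$ or one of its neighbors. For distinct $w,w'\sim v$, \eqref{eq:edge} gives $y_{w|v}\ge t^{-1}y_{v|w}\ge t^{-3}y_{w'|v}$. It follows that $y_{w|v}\ge t^{-10}$ for all such $v$ and all $w\sim v$. So the weight of Lemma~\ref{lem:dir} at $v$ is at least $t^{-33}$.

We integrate that lemma over $E$, using $\int\Im G_v\,\dd E\le\pi$. Outside a set of measure $C\eta t^{41}=Ct^{-9}$, we obtain $|D_{w|v}-D_{w'|v}|\le t^{-4}$ for all these $v,w,w'$. For each $u\sim o$, the first formula in \eqref{eq:D} then gives
\[
e^{-2i\theta_{o|u}}D_{o|u}=D_{u|o}+O(t^{-4})\,,\qquad e^{-2i\theta_{u|o}}D_{u|o}=D_{o|u}+O(t^{-4})\,.
\]
Adding these and using the second formula in \eqref{eq:D}, we get $\eta\chi_{ou}'/\chi_{ou}=O(t^{-4})$. Now differentiate the identity $(V(o)-z)G_o+\sum_{u\sim o}G(o,u)=1$. By \eqref{eq:edge}, this gives
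\[
(V(o)-z)\,\frac{G_o'}{G_o}=1+\sum_{u\sim o}G_u\,\frac{\chi_{ou}'}{\chi_{ou}}\,.
\]
By tameness, $\eta|G_o'/G_o|\le Ct^{-2}$. This proves \eqref{eq:avg}.

For the last assertion, cover the spectrum by dyadic intervals $I$ of length $2^{-k}$, with $k$ large. Let $m_I$ be the supremum of $\eta|G_o'/G_o|$ on $I+i[2^{-k},2^{1-k}]$. The mean value inequality for the holomorphic function $G_o'/G_o$, combined with \eqref{eq:avg}, gives $\E\sum_Im_I\le C2^{k(1-2b)}$. So the expected number of intervals with $m_I>2^{-kb}$ is at most $C2^{k(1-b)}$. Almost surely, the set $Z$ of points lying in such an interval for infinitely many $k$ therefore has Hausdorff dimension at most $1-b$.

If $E$ is in the spectrum but not in $Z$, then $\log G_o(E+i\eta)$ has a finite limit as $\eta\downarrow0$. By de la Vall\'ee Poussin's theorem, the singular part of the spectral measure at $o$ is carried by the set where $\Im G_o(E+i0)=\infty$. So it is carried by $Z$. We conclude by taking the union of these sets over all vertices.
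\end{proof}

\end{document}
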